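\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{\bf EXACT BACK REACTION OF A GAS OF\\ CLOSED STRINGS OF ARBITRARY SHAPE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We couple the Einstein equations in $D\geq4$ dimensions to a homogeneous gas of free classical closed strings of arbitrary shapes, sizes and velocities. No equation of state is assumed. We construct global solutions and prove that in an isotropic universe every string reaches a finite nonzero mass. The cold matter law $R\sim t^{2/(D-1)}$ holds if the initial string lengths have a finite moment of order $(D-1)/(D-3)$. For uncrumpled strings this condition is also necessary, so matter domination is {\bf not} universal. Every exponent strictly between $2/(D-1)$ and $2/(D-2)$ is realized by an {\bf exact} self-consistent solution, and the upper value is never attained. For length distributions with heavy power tails we obtain the expansion law, which in four dimensions is $t$ divided by a power of $\log t$. With finitely many kinds of strings, every Bianchi I universe isotropizes, however large its initial anisotropy. With a running dilaton and finitely many kinds of strings, the isotropic expansion factor freezes or grows as $\sqrt{\log t}$.
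\end{abstract}

\section{Introduction and Results}

Test strings in a universe with expansion factor $R(t)$ show three regimes. Their energy can grow as $R$ (unstable), scale as $1/R$ (dual) or stay constant (stable). This picture comes from asymptotic expansions and from ring solutions \cite{tb,gsv,ve}.

De Vega and S\'anchez \cite{vs} combined the three regimes into the interpolation
\begin{equation}
\rho=\left(u\,R+\frac dR+s\right)R^{1-D}
\label{interp}
\end{equation}
and inserted it in the Friedmann equation. They found $R\sim t^{2/D}$ at early times. At late times their preprint gives $R\sim t^{2/(D-2)}$ for classical strings, and $R\sim t^{2/(D-1)}$ when a rate equation for quantum splitting is added. They later observed that the first of these late time laws is not self-consistent. They replaced $u$ by a function $u_R\to0$ and concluded that the classical gas also ends as cold matter \cite{rev}. In both versions the source is extrapolated from particular solutions in prescribed backgrounds.

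The other treatments known to us also rest on a model for the source. Gasperini, Giovannini, Meissner and Veneziano \cite{ggmv} evolved size distributions, power laws among them, with the approximate rule that a string is stretched outside the horizon and keeps its size inside. For networks of long non-intercommuting strings in $D=4$, Vilenkin argued for $R\sim t$ \cite{vil}, and Martins obtained a smaller power from the one-scale model \cite{mar}. Proofs exist for a single test string (global existence \cite{mul}) and for a gas of point particles. For the latter, the approach to isotropic dust in Bianchi I universes was proved by Rendall with reflection symmetry \cite{ren} and by Nungesser for small data \cite{nun}.

Here we treat the coupled problem itself. Each string obeys the full Nambu--Goto equations in the metric produced by the whole gas. The gas is specified at a time $t_0$ by a measure $\mu$ on closed string initial data, which counts strings per unit comoving volume. We call $L$ the invariant length (energy over tension) of a string at $t_0$, and assume $0<\int L\,d\mu<\infty$. We write $a\simeq b$ when $a/b\to1$, and $a\asymp b$ when $a/b$ stays between two positive constants.

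Some of our lower bounds need a condition on the strings with large $L$:
\begin{itemize}
\item[(U)] they are {\it uncrumpled}: their diameter at $t_0$ is at least $L/K$;
\item[(S)] they are {\it smooth and at rest}: at $t_0$ their velocity vanishes and their curvature is at most $K/L$.
\end{itemize}
Here $K$ is any constant. Dilated copies of any smooth closed curve, released from rest, satisfy both.

For spatially flat isotropic universes with $D\geq4$ we prove the following.
\begin{itemize}
\item[(i)] {\bf Every string becomes stable}: its energy tends to a limit $M_\infty$ with $0<M_\infty<\infty$. The expansion factor grows at least as $t^{2/(D-1)}$, and $R/t^{2/(D-2)}\to0$.

\item[(ii)] {\bf Criterion for cold matter.} If
\begin{equation}
\int L^{\frac{D-1}{D-3}}\,d\mu<\infty ,
\label{crit}
\end{equation}
then $s=\int M_\infty\,d\mu$ is finite and, for $t\to\infty$,
\begin{equation}
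\rho\simeq s\,R^{1-D},\qquad
R\simeq\left[\frac{(D-1)\,s}{2(D-2)}\right]^{\frac1{D-1}}t^{\frac2{D-1}} .
\label{dust}
\end{equation}
If (U) holds and (\ref{crit}) fails, then $R/t^{2/(D-1)}$ is unbounded.

\item[(iii)] {\bf Exact solutions.} For every $\alpha$ with $\frac2{D-1}<\alpha<\frac2{D-2}$, there is a gas of rings with finite energy density that sustains $R\propto t^\alpha$ for all $t>0$.

\item[(iv)] {\bf Heavy tails.} Let $\mu(L>x)\asymp x^{-m}$ for large $x$, with $1<m<\frac{D-1}{D-3}$. Then, for $t\to\infty$,
\begin{align}
R&\asymp t^{\frac{3-m}{D-1-m}} &&\text{for $D\geq5$, under (U),}\label{tail5}\\
R&\asymp t\,(\log t)^{-\frac{m-1}{2(3-m)}} &&\text{for $D=4$, under (S).}\label{tail4}
\end{align}
\end{itemize}
Result (i) proves the assumption $u_R\to0$ of ref.~\cite{rev} for arbitrary strings. Results (ii)--(iv) show that matter domination does not follow from it. Each string settles down, but ever longer strings can control the expansion forever. In four dimensions the deciding quantity is the third moment of the lengths.

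For a gas with finitely many kinds of strings, each of arbitrary shape, we prove two further results.
\begin{itemize}
\item[(v)] {\bf Isotropization.} Every expanding Bianchi I solution tends to the isotropic solution (\ref{dust}). The metric need not be diagonal or initially close to isotropy.
\item[(vi)] {\bf Running dilaton.} For the isotropic effective string equations without potential or central charge, on the branch where the shifted dilaton decreases, $R$ tends to a constant if all string momenta vanish. Otherwise $R^2$ grows as $\log t$.
\end{itemize}

The main tool is the bound (\ref{mass}) on the change of mass of a closed string, whose constants do not depend on its shape or boost. The strings are classical, carry no winding, and interact only through the mean fields. We do not study the stability of the solutions (iii), nor the general expansion law at the borderline $m=(D-1)/(D-3)$.

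Section II concerns one string in a given background. Section III couples the gas to general relativity and derives (i)--(v). Section IV includes the dilaton. Table I collects the isotropic expansion laws.

\section{Closed strings in homogeneous spacetimes}

We set $n=D-1\geq3$ and write a general Bianchi I metric as
\begin{equation}
ds^2=dt^2-|F(t)\,dx|^2,\qquad \dot F=k\,F,\qquad k=k^T .
\end{equation}
The $n\times n$ matrix $k$ is made symmetric by a time dependent rotation of $F$. We put
$$V=\det F=R^n,\qquad H=\dot R/R=\tr k/n,\qquad N=\log R .$$
Isotropic universes have $k=H{\bf 1}$. We denote the operator norm by $\|\cdot\|$, the trace norm by $\|\cdot\|_1$, and $ab^T$ by $a\otimes b$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

\subsection{Global Solution of the String Equations}

A closed string is a function $x(t,\sigma)$, periodic in $\sigma$. We set the tension to one and use the transverse gauge \cite{tb,book}. Let $\ve>0$ be the energy per unit $\sigma$, and define
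\begin{equation}
v=F\dot x,\qquad w=Fx'/\ve,\qquad v\cdot w=0,\qquad v^2+w^2=1 .
\end{equation}
The Nambu--Goto equation and the identity $\partial_t x'=\partial_\sigma\dot x$ read
\begin{equation}
\partial_t(\ve v)=w'-k\,\ve v,\qquad \partial_t(\ve w)=v'+k\,\ve w .
\label{eom}
\end{equation}
They remain regular at cusps, where $w=0$. In terms of the unit vectors $a_\pm=v\pm w$ and of $D_\pm=\partial_t\mp\ve^{-1}\partial_\sigma$, they become
\begin{equation}
D_\pm a_\pm=-k\,a_\mp+\chi\,a_\pm,\qquad \partial_t\log\ve=-\chi,
\label{char}
\end{equation}
where $\chi=a_+\cdot ka_-=v\cdot kv-w\cdot kw$.

We take smooth periodic data for $a_\pm$ and $\log\ve$. Equations (\ref{char}) form a diagonal quasilinear hyperbolic system. Such a system has a unique local classical solution, which continues as long as the unknowns and their first $\sigma$-derivatives stay bounded \cite{hyp}.

The conditions $|a_\pm|=1$ are preserved, since $D_\pm|a_\pm|^2=2\chi(|a_\pm|^2-1)$. Hence $|\chi|\leq\|k\|$, and $\log\ve$ is bounded on bounded intervals. The vectors $A_\pm=a_\pm'/\ve$ obey
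\begin{equation}
D_\pm A_\pm=-kA_\mp+2\chi A_\pm+(A_+\cdot ka_-+a_+\cdot kA_-)\,a_\pm .
\label{curv}
\end{equation}
This equation is linear in $A_\pm$, so $\max|A_\pm|$ grows at most by the factor $\exp(5\int\|k\|dt)$. This bounds $\chi'$ and $(\log\ve)'$ as well. The string therefore exists wherever the background does, in agreement with ref.~\cite{mul}.

We shall also need the dependence on the background. Let the same data evolve with $k$ and with $\tilde k$. Then $D_\pm(a_\pm-\tilde a_\pm)$ equals the difference of the right hand sides in (\ref{char}), plus $\pm(\tilde\ve/\ve-1)\tilde A_\pm$. Integration along characteristics and Gronwall's inequality give
\begin{equation}
\max|a_\pm-\tilde a_\pm|+\max|\log(\ve/\tilde\ve)|\leq C\left|\int_{t_0}^t\|k-\tilde k\|\,dt\right| .
\label{lip}
\end{equation}
Here $C$ depends only on the time interval, on bounds for $k$ and $\tilde k$, and on the initial value of $\max|A_\pm|$.

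\subsection{The Virial Identity and the String Mass}

The energy of the string is $E=\oint\ve\,d\sigma$. We write $\av f=E^{-1}\oint f\ve\,d\sigma$ and
$$\bar v=\av v,\qquad \xi=v-\bar v,\qquad \nu^2=\av{v^2}.$$
The momentum, integrated stress, mass and internal stress are
\begin{align}
P&=E\bar v, & S&=E\av{v\otimes v-w\otimes w},\nonumber\\
M^2&=E^2-P^2=E^2\av{\xi^2+w^2}, & T&=S-\frac{P\otimes P}E=E\av{\xi\otimes\xi-w\otimes w}.
\end{align}
Equations (\ref{eom}) and (\ref{char}) give
\begin{equation}
\dot E=-\tr(kS),\qquad \dot P=-kP,\qquad \frac d{dt}M^2=-2E\tr(kT).
\label{bal}
\end{equation}
In particular $|\dot E|\leq\|k\|E$ and $|\dot M|\leq\|k\|M$. A string with $M=0$ is a point moving on a light ray. We exclude this case throughout.

The proper length of the string satisfies
\begin{equation}
\oint|Fx'|\,d\sigma=E\av{|w|}\leq E\av{w^2}^{1/2}\leq M .
\label{len}
\end{equation}
Let $y=F(x-\av x)$ be the position relative to the center of energy. The center lies in the convex hull of a closed curve, so $|y|$ is at most half the length. The matrix
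$$Q=\oint y\otimes\ve v\,d\sigma=E\av{y\otimes\xi}$$
therefore obeys
\begin{equation}
\|Q\|_1\leq\tfrac12E^2\av{w^2}^{1/2}\av{\xi^2}^{1/2}\leq\min\left(\tfrac14M^2,\ \tfrac12E^2\nu\right).
\label{Qb}
\end{equation}

From $\dot\ve=-\chi\ve$ we find $\dot y=ky+\xi+\av{y\chi}$. We now use (\ref{eom}) and integrate by parts with $y'=\ve w$. The result is the exact identity
\begin{equation}
\dot Q=T+[k,Q]+\Delta,\qquad \Delta=\av{y\chi}\otimes P .
\label{vir}
\end{equation}
For $k=0$ it gives the familiar vanishing of the mean stress of a loop at rest \cite{book,pa}. Similar bilinear charges occur in $O(d,d)$ covariant string cosmology \cite{gv}.

What matters here is that $\Delta$ is controlled by $M$, even when $E\gg M$. Since $\av y=0$, we may replace $\chi$ in $\av{y\chi}$ by
$$\chi-\bar v\cdot k\bar v=\xi\cdot k\xi-w\cdot kw+2\,\xi\cdot k\bar v .$$
The first two terms contribute at most $\|k\|M^3/(2E^2)$, because $|y|\leq M/2$. The last one contributes $2Qk\bar v/E$, whose norm is at most $\|k\|M^2/(2E)$. Hence
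\begin{equation}
\|\Delta\|_1\leq\|k\|\,M^2\,|\bar v| .
\label{Db}
\end{equation}

Consider now $I=\log M+E\tr(kQ)/M^2$. By (\ref{Qb}), $|I-\log M|\leq\frac14E\|k\|$. The terms with $T$ cancel in $\dot I$, and $\tr(k[k,Q])=0$. We are left with
$$\dot I=\tr(kQ)\,\frac d{dt}\frac E{M^2}+\frac E{M^2}\tr(\dot kQ+k\Delta).$$
The logarithmic derivative of $E/M^2$ is at most $3\|k\|$ in modulus. Thus $|\dot I|\leq\frac14E(7\|k\|^2+\|\dot k\|)$, and
\begin{equation}
\left|\log\frac{M(t_2)}{M(t_1)}\right|\leq
\frac14\left[(E\|k\|)(t_1)+(E\|k\|)(t_2)+\int_{t_1}^{t_2}E\left(7\|k\|^2+\|\dot k\|\right)dt\right].
\label{mass}
\end{equation}
This holds for {\bf any} closed string in {\bf any} Bianchi I background.

The same identity shows that a closed string cannot stay frozen. Suppose that on $[t_1,t_2]$
\begin{equation}
H>0,\qquad\|k\|\leq nH,\qquad|\dot H|\leq nH^2,\qquad HE\leq\Lambda,
\label{hyp}
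\end{equation}
with $\Lambda\geq1$. Let $Y=H\tr Q/E$. By (\ref{Qb}), $|Y|\leq\Lambda\nu/2$. Using $\tr T\leq E(2\nu^2-1)$, eq.~(\ref{Db}) and $|\bar v|\leq\nu$, we get
\begin{align*}
\frac{dY}{dN}&=\frac{\tr T+\tr\Delta}E+Y\left(\frac{\dot H}{H^2}-\frac{\dot E}{HE}\right)\\
&\leq2\nu^2-1+2n\Lambda\nu\ \leq\ -\frac12+4n^2\Lambda^2\nu^2 .
\end{align*}
Since $Y$ changes by at most $\Lambda$, integration yields
\begin{equation}
\int_{N_1}^{N_2}\nu^2\,dN\geq\frac{N_2-N_1}{8n^2\Lambda^2}-1 .
\label{thaw}
\end{equation}

\subsection{Strings in Non-Accelerating Isotropic Universes}

Let $k=H{\bf1}$, with $H>0$ and $1\leq-\dot H/H^2\leq n$ for all $t\geq t_1$. Then $R\to\infty$ and $\dot R$ does not increase. Equation (\ref{bal}) becomes
\begin{equation}
\frac d{dN}\log\frac ER=-2\nu^2,\qquad \frac d{dN}\log(RE)=2(1-\nu^2),\qquad RP=\text{constant}.
\label{mono}
\end{equation}
Hence $HE=\dot R\,(E/R)$ does not increase. If $HE\leq\Lambda$ at $t_1$, with $\Lambda\geq1$, the conditions (\ref{hyp}) hold at all later times. Then (\ref{thaw}) gives
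\begin{equation}
\frac ER\leq8\,\frac{E(t_1)}{R(t_1)}\exp\left[-\frac{N-N_1}{4n^2\Lambda^2}\right].
\label{decay}
\end{equation}
The product $HE$ decays at least as fast. Therefore $\int_{t_1}^\infty EH^2dt=\int HE\,dN\leq32n^2\Lambda^3$. By (\ref{mass}), $\log M$ converges, while $P\to0$.

To sum up, every closed string in such a universe becomes stable. For $t\geq t_1$,
\begin{equation}
C_\Lambda^{-1}\leq\frac{M(t)}{M(t_1)}\leq C_\Lambda,\qquad E(t)\leq C_\Lambda E(t_1),\qquad \lim_{t\to\infty}E=M_\infty\in(0,\infty),
\label{stable}
\end{equation}
where $C_\Lambda$ depends only on $\Lambda$ and $n$.

\section{Self-consistent universes in general relativity}

We now let the strings determine the metric.

\subsection{The Einstein Equations with Exact String Sources}

Each kind of string is spread uniformly over space with weight $d\mu$. The averaged Nambu--Goto energy-momentum tensor then has energy density $\rho=\cE/V$ and stress $\cS/V$, where
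$$\cE=\int E\,d\mu,\qquad\cS=\int S\,d\mu .$$
We use units with $8\pi G=1$ and absorb the tension in $\mu$. The Einstein equations are
\begin{equation}
\frac d{dt}(Vk)=\cS+\frac{\cE-\tr\cS}{n-1}\,{\bf1},
\label{evol}
\end{equation}
\begin{equation}
\frac V2\left[(\tr k)^2-\tr k^2\right]=\cE,\qquad\int P\,d\mu=0 .
\label{cons}
\end{equation}
The constraints (\ref{cons}) propagate. Indeed, by (\ref{bal}) and (\ref{evol}), the difference ${\cal C}$ between the two sides of the first one obeys $\dot{\cal C}=-nH{\cal C}$. The total momentum also obeys a linear homogeneous equation.

The first constraint shows that $H$ never vanishes. We choose $H>0$ and $R(t_0)=1$. Define
$$c_n=\frac{n(n-1)}2,\qquad\Omega=\frac\rho{c_nH^2}\in(0,1],\qquad\bar\nu^2=\frac1\cE\int E\nu^2d\mu\in[0,1].$$
Since $\tr\cS=\cE(2\bar\nu^2-1)$, the trace of (\ref{evol}) gives
$$-\dot H/H^2=n-\Omega\left(\frac{n+1}2-\bar\nu^2\right).$$
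Together with (\ref{evol}), (\ref{cons}) and $\|\cS\|\leq\cE$, this implies
\begin{equation}
\frac{n-1}2+\bar\nu^2\leq-\frac{\dot H}{H^2}\leq n,\qquad\|k\|\leq nH,\qquad\|\dot k\|\leq2n^2H^2 .
\label{apr}
\end{equation}

Suppose that the data satisfy (\ref{cons}) and that $\max|A_\pm|$ at $t_0$ is bounded uniformly over the gas. By (\ref{lip}), $\cE$ and $\cS$ are causal Lipschitz functionals of $k$. The integrated form of (\ref{evol}) and of $\dot V=V\tr k$ is then a contraction on a short time interval. By sec.~II.A, this step can be repeated as long as $k$ stays bounded, that is, as long as $H$ does.

According to (\ref{apr}), the derivative of $1/H$ lies between $(n-1)/2$ and $n$. Thus $1/H$ vanishes at a finite past time, which we call $t=0$. There is a {\bf unique solution for all} $t>0$, and it satisfies
\begin{equation}
\frac{n-1}2\,t\leq\frac1H\leq n\,t .
\label{Ht}
\end{equation}
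The uniform bound on $A_\pm$ served only for this construction. What follows applies to any solution on $0<t<\infty$ with finite $\cE$ and with $H\to\infty$ at $t=0$.

\subsection{Isotropic Universes: Radiation and Cold Matter}

In secs.~III.B--D the measure $\mu$ is rotation invariant and $k=H{\bf1}$. Then $\cS$ is a multiple of the identity and $\Omega=1$. We introduce the comoving Hubble radius $r=1/\dot R$ and the conformal time $\eta=\int_{t_0}^tdt/R$. The Einstein equations become
\begin{equation}
\cE=c_n\frac{R^{n-2}}{r^2},\qquad\frac{dr}{d\eta}=\frac{n-3}2+\bar\nu^2 .
\label{fried}
\end{equation}

Early times are simple. By (\ref{mono}), $R\cE$ decreases, as $t\to0$, to a limit $d\geq\int|P(t_0)|\,d\mu$. If the strings with nonzero momentum have positive measure, then $d>0$. Integrating (\ref{fried}) gives $R^D\simeq D^2d\,t^2/(4c_n)$, which confirms the radiation era of ref.~\cite{vs}.

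We turn to late times. By (\ref{apr}), sec.~II.C applies to every string of the gas. Thus $E\to M_\infty$ and $L\geq E/R\to0$. Dominated convergence and Fatou's lemma give
\begin{equation}
\frac\cE R\to0,\qquad\liminf_{t\to\infty}\cE\geq s=\int M_\infty\,d\mu>0 .
\label{fatou}
\end{equation}
Since $\cE\asymp R^n/t^2$ by (\ref{Ht}), this proves result (i). It also shows that $r\to\infty$.

Let $t_L$ be the first time $t\geq t_0$ at which $r\geq L$. At that time $HE\leq L/r\leq1$. We use $E\leq LR$ before $t_L$, and (\ref{stable}) with $\Lambda=1$ after it. This gives
\begin{equation}
E(t)\leq C\,L\,R\big(\min(t,t_L)\big),\qquad t\geq t_0,
\label{upper}
\end{equation}
with $C$ depending only on $n$. This is the stretching rule of ref.~\cite{ggmv}, now proved as an upper bound for every string.

The stretching depends in turn on the expansion, so the estimate must be closed. Let $\cE^*(t)$ be the maximum of $\cE$ on $[t_0,t]$. If $L\geq r(t_0)$, then $r\leq L$ up to $t_L$. Equations (\ref{fried}) and (\ref{upper}) then imply
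\begin{equation}
E(t)\leq C\,L^{\frac n{n-2}}\,\cE^*(t)^{\frac1{n-2}}\leq C\,L^{\frac n{n-2}}\,[1+\cE^*(t)] .
\label{dom}
\end{equation}
Splitting the gas at any length $L_1\geq r(t_0)$, we obtain
$$\cE^*(t)\leq C\,R(t_{L_1})\,\cE(t_0)+C\,[1+\cE^*(t)]\int_{L>L_1}L^{\frac n{n-2}}\,d\mu .$$
Under (\ref{crit}) we can choose $L_1$ so that $C$ times the integral is less than $1/2$. Then $\cE^*$ is bounded. By (\ref{upper}) and (\ref{dom}), $E\leq C(L+L^{n/(n-2)})$ for all $t\geq t_0$. Dominated convergence gives $\cE\to s<\infty$, and integration of (\ref{fried}) yields (\ref{dust}).

For the converse we need a lower bound on the mass. Assume (U), and suppose that $\eta\leq C_0r$ for all $t\geq t_0$. Since $|v|\leq1$, the comoving diameter of a long string is at least $L/K-2\eta$. A closed curve is at least twice as long as its diameter. With $b=1/(4KC_0)$, eq.~(\ref{len}) gives
\begin{equation}
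M(t)\geq\frac{L\,R(t)}K\qquad\text{as long as }r(t)\leq bL .
\label{lower}
\end{equation}

Suppose now that $R/t^{2/n}$ is bounded for $t\geq t_0$. Then $\cE$ is bounded, and (\ref{fatou}) gives $s<\infty$ and $\cE\asymp1$. Hence $R\asymp t^{2/n}\asymp r^{2/(n-2)}$, and the condition $\eta\leq C_0r$ holds. For a long string, consider the time at which $r=bL$. There $HE\leq1/b$, and $M\geq c\,L^{n/(n-2)}$ by (\ref{lower}). By (\ref{stable}), $M_\infty\geq c\,L^{n/(n-2)}$, with $c$ independent of the string. The finiteness of $s$ therefore forces (\ref{crit}).

To sum up, an uncrumpled string gas ends as cold matter {\bf if and only if} (\ref{crit}) holds. This completes result (ii).

\subsection{Exact Power Law Universes}

Take $R=\eta^\beta$, with $\eta$ measured in this subsection from the singularity. Then $R\propto t^\alpha$ with $\alpha=\beta/(1+\beta)$. The range $2/n<\alpha<2/(n-1)$ corresponds to
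\begin{equation}
(n-3)\,\beta<2<(n-2)\,\beta .
\label{range}
\end{equation}
These backgrounds satisfy the assumptions of sec.~II.C.

For a ring $x=f(\eta)(\cos\sigma,\sin\sigma,0,\dots,0)$, let $Rg$ be the radial component of $\ve v$. Equations (\ref{eom}) reduce to
\begin{equation}
\frac{df}{d\eta}=\frac g\ell,\qquad\frac d{d\eta}(R^2g)=-R^2\frac f\ell,\qquad\ell=\sqrt{f^2+g^2},\qquad E=2\pi R\,\ell .
\label{ring}
\end{equation}
We need the ring that starts from rest at the singularity, whose local behaviour appears in ref.~\cite{ve}. It solves
$$f(\eta)=1+\int_0^\eta\frac g\ell\,dz,\qquad g(\eta)=-\int_0^\eta\left(\frac z\eta\right)^{2\beta}\frac f\ell\,dz .$$
For small $\eta$ this is a contraction on continuous functions close to $(1,0)$. The solution extends to all $\eta>0$ by sec.~II.A. Its function $\ell$ tends to one at $\eta=0$. By (\ref{stable}), $\eta^\beta\ell$ tends to a positive constant at infinity.

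For every $\lambda>0$, the pair $\lambda f(\eta/\lambda)$, $\lambda g(\eta/\lambda)$ also solves (\ref{ring}). We fill space with these rings, with uniformly distributed orientations and with
\begin{equation}
d\mu=\mu_0\,\lambda^{-1-m}d\lambda,\qquad 0<\lambda<\infty,\qquad m=3-(n-3)\beta .
\end{equation}
The substitution $z=\eta/\lambda$ gives
\begin{equation}
\cE=2\pi\mu_0\,I_\beta\,\eta^{1+\beta-m},\qquad I_\beta=\int_0^\infty z^{m-2}\ell(z)\,dz .
\end{equation}
The integral converges at zero when $m>1$, and at infinity when $m<1+\beta$. These are precisely the two inequalities (\ref{range}). The energy density is thus finite, although the number density of small rings is not.

Since $r=\eta/\beta$, the Friedmann equation requires $\cE=c_n\beta^2\eta^{(n-2)\beta-2}$. The powers of $\eta$ agree by our choice of $m$. The coefficients agree for
\begin{equation}
\mu_0=\frac{n(n-1)\,\beta^2}{4\pi I_\beta}.
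\end{equation}
The remaining Einstein equation follows by differentiation, using $\dot\cE=-H\tr\cS$.

We have obtained an {\bf exact} simultaneous solution of the Einstein and string equations, which is result (iii). Its equation of state is
\begin{equation}
p=(\gamma-1)\rho,\qquad\gamma=\frac2{n\alpha},\qquad\frac{D-2}{D-1}<\gamma<1 .
\end{equation}
These values fill the whole interval between the unstable and stable indices of ref.~\cite{vs}. Formula (\ref{interp}) with constant coefficients reproduces none of them. In $D=4$ all of them have $m=3$.

Combining (i)--(iii), a closed string gas can sustain $R\asymp t^\alpha$ at late times exactly when $\frac2{D-1}\leq\alpha<\frac2{D-2}$.

\subsection{Universes Dominated by Long Strings}

We return to general shapes. Let $\mu(L>x)\asymp x^{-m}$ for large $x$, with $1<m<n/(n-2)$. Summing over the ranges $2^j<L\leq2^{j+1}$ gives, for large $X$,
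\begin{equation}
\int_{L>X}L\,d\mu\asymp X^{1-m},\qquad\int L\,e^{-X^2/L^2}d\mu\leq CX^{1-m},
\label{sum1}
\end{equation}
\begin{equation}
\int L\,\min(X,L)^\beta\,d\mu\leq CX^{1+\beta-m}\qquad\text{if }\beta>m-1 .
\label{sum2}
\end{equation}
The short strings do not affect these bounds, because $\int L\,d\mu$ is finite.

\medskip
{\it The case $D\geq5$.} Put $\beta=(3-m)/(n-3)$. Then $\beta>m-1$ and $3+\beta-m=(n-2)\beta$.

By (\ref{fried}), $dr/d\eta\geq1/2$. Thus $\eta\leq2r$, and (\ref{lower}) applies under (U). The strings with $L>r/b$ then give $\cE\geq cR\,r^{1-m}$. With (\ref{fried}), this means $R\geq c\,r^\beta$.

For the opposite bound, let $B(t)$ be the maximum of $R/r^\beta$ on $[t_0,t]$. Equations (\ref{upper}) and (\ref{sum2}) give $\cE\leq C(1+B)\,r^{1+\beta-m}$. With (\ref{fried}), this implies $B^{n-2}\leq C(1+B)$. Since $n-2\geq2$, $B$ is bounded.

Hence $R\asymp r^\beta$. As $r\asymp t/R$ by (\ref{Ht}), we find $R\asymp t^{\beta/(1+\beta)}$, which is (\ref{tail5}).

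\medskip
{\it The case $D=4$.} We use $N$ as the time variable. The Friedmann equation is $3r^{-2}=\int(E/R)\,d\mu$. Define
$$\theta=\frac{m-1}2\in(0,1),\qquad\Gamma(N)=N^{\frac\theta{1-\theta}}\,r(N)^{-2}.$$
We shall show that $\Gamma\asymp1$.

Apply (\ref{decay}) between $N$ and $2N$, with $\Lambda=\max(1,L/r(N))$:
$$\frac ER(2N)\leq8L\left[e^{-N/36}+e^{-Nr(N)^2/(36L^2)}\right].$$
Integrating over the gas with (\ref{sum1}), we get, for $N$ larger than some $N_1$,
$$r(2N)^{-2}\leq Ce^{-N/36}+C\,[Nr(N)^2]^{-\theta},\qquad\text{hence}\qquad\Gamma(2N)\leq C\,[1+\Gamma(N)^\theta].$$
Since $\theta<1$, we can choose $\Gamma_0$ above the maximum of $\Gamma$ on $[N_1,2N_1]$ and such that $C(1+\Gamma_0^\theta)\leq\Gamma_0$. Induction gives $\Gamma\leq\Gamma_0$ for all $N\geq N_1$. This half needs no condition on the shapes.

For the lower bound we assume (S). Let $\kappa=R\max_{\sigma,\pm}|A_\pm|$. For a string at rest $|A_\pm|$ is the curvature, so $\kappa\leq K/L$ at $N=0$. Here $\chi=H(2v^2-1)$ and $a_\pm\cdot A_\pm=0$. Equation (\ref{curv}) then implies
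$$D_\pm(R^2|A_\pm|)\leq HR^2\left(|A_\mp|+4v^2|A_\pm|\right).$$
Moreover, (\ref{eom}) gives $\dot v=\frac12(A_+-A_-)-2H(1-v^2)v$. Using Gronwall's inequality for the first relation, we find
\begin{equation}
\kappa\leq\frac KL\exp\left(4\int_0^N\max_\sigma v^2\,dN\right),\qquad
\frac{\partial|v|}{\partial N}\leq r\kappa-2(1-v^2)|v| .
\label{boot}
\end{equation}

Fix a large $N_*\geq1$ and a string with $L\geq8Kr(N_*)\sqrt{N_*}$. Put $v_*=1/(4\sqrt{N_*})$. As long as $N\leq N_*$ and $\kappa\leq2K/L$, we have $r\kappa\leq v_*$, since $r$ does not decrease. The second inequality in (\ref{boot}) then prevents $|v|$ from exceeding $v_*$. The first one gives $\kappa\leq e^{1/4}K/L<2K/L$. By continuity both bounds hold up to $N_*$.

By (\ref{mono}), these strings still have $E/R\geq e^{-1/8}L$ at $N_*$. Their contribution to the Friedmann equation and (\ref{sum1}) give
$$r(N_*)^{-2}\geq c\,[N_*r(N_*)^2]^{-\theta},\qquad\text{that is,}\qquad\Gamma(N_*)^{1-\theta}\geq c .$$

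Therefore $\dot R\asymp N^{-\theta/(2-2\theta)}$. By (\ref{Ht}), $N\asymp\log t$ and $R\asymp t\dot R$. This is (\ref{tail4}), and result (iv) is complete. In four dimensions closed strings cannot sustain the coasting law $R\propto t$, but they can miss it by an arbitrarily small power of $\log t$.

\subsection{Anisotropic Universes}

Let the gas contain $J$ kinds of strings with weights $\mu_j>0$. No symmetry beyond homogeneity is assumed, and $k(t_0)$ is restricted only by (\ref{cons}) and $H>0$.

We first show that the masses converge. Let $Z=H^3V$. From (\ref{cons}) and (\ref{apr}),
\begin{equation}
HE_j\leq\frac{c_n}{\mu_j}\,Z,\qquad\frac{d\log Z}{dN}=n+\frac{3\dot H}{H^2}\leq-\frac{n-3}2-3\bar\nu^2\leq0 .
\label{Z}
\end{equation}
All the strings therefore satisfy (\ref{hyp}) for $t\geq t_0$, with a common $\Lambda$.

On any interval of $N$ of length $l=16n^2\Lambda^2$, eq.~(\ref{thaw}) gives $\int\nu_j^2dN\geq1$ for each $j$. At the start of the interval, some kind carries a fraction $\mu_jE_j/\cE\geq1/J$ of the energy. The logarithm of this fraction changes by at most $2n$ per unit $N$. Hence $\int\bar\nu^2dN\geq e^{-2nl}/J$ on each such interval.

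It follows from (\ref{Z}) and (\ref{Ht}) that $Z=O(t^{-c})$, even for $n=3$. Equations (\ref{mass}) and (\ref{apr}) now give
\begin{equation}
HE_j=O(t^{-c}),\qquad M_j=M_{j,\infty}+O(t^{-c}),\qquad0<M_{j,\infty}<\infty .
\label{Mj}
\end{equation}

Next we show that all directions end up expanding, so that the momenta decay, as happens for point particles \cite{ren}. The internal string stress has no definite sign, but (\ref{vir}) lets us remove it. Put
$${\cal Q}=\frac12\sum_j\mu_j(Q_j+Q_j^T),\qquad\Pi=Vk-{\cal Q}+\frac{\tr{\cal Q}}{n-1}\,{\bf1}.$$
By (\ref{Qb}) and (\ref{Mj}), ${\cal Q}$ is bounded. By (\ref{vir}) and (\ref{Db}), $\sum_j\mu_jT_j=\dot{\cal Q}+O(H)$. Equation (\ref{evol}) becomes
\begin{equation}
\dot\Pi=\sum_j\frac{\mu_j}{E_j}\left[P_j\otimes P_j+\frac{M_j^2}{n-1}\,{\bf1}\right]+O(H).
\label{Pi}
\end{equation}
Since $HE_1\to0$, at late times we have the matrix inequalities $\dot\Pi\geq(c/E_1){\bf1}\geq H{\bf1}$. As $\int H\,dt$ diverges, all eigenvalues of $\Pi$ tend to $+\infty$. Thus $k$ is eventually positive definite.

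From then on $|P_j|$ does not increase, by (\ref{bal}), and the energies are bounded. This gives $\dot\Pi\geq c\,{\bf1}$. The trace of (\ref{evol}) gives $V\leq Ct^2$. Hence $k\geq(c/t){\bf1}$ at late times, and $P_j=O(t^{-c})$.

With $s=\sum_j\mu_jM_{j,\infty}$ and some $0<c<1$, eq.~(\ref{Pi}) now reads $\dot\Pi=\frac s{n-1}{\bf1}+O(t^{-c})$. Integrating, and using $\dot V=\tr(Vk)$, we obtain
\begin{equation}
V=\frac{n\,s}{2(n-1)}\,t^2\left[1+O(t^{-c})\right],\qquad k=\frac2{n\,t}\,{\bf1}+O(t^{-1-c}).
\end{equation}
The error in $k$ is integrable, so $t^{-2/n}F$ tends to an invertible matrix.

To sum up, after a constant linear change of the spatial coordinates, the metric tends to the isotropic cold matter solution (\ref{dust}). This is result (v).

\section{The string gas with a running dilaton}

We consider an isotropic gas made of finitely many kinds of strings, each taken with all orientations. Let $\Psi=\Phi-n\log R$ be the shifted dilaton and $W=e^{-\Psi}$. Without potential or central charge, the string frame equations of ref.~\cite{vs} are equivalent to
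\begin{equation}
\ddot W=\cE,\qquad n\frac d{dt}(WH)=\tr\cS,\qquad\dot W^2=nW^2H^2+2W\cE .
\label{dil}
\end{equation}
The last equation is preserved by the first two and (\ref{bal}). It shows that $\dot W$ never vanishes. We take $\dot W>0$, the other branch being its time reverse.

With $h=\dot W/W$, eqs.~(\ref{dil}) give
$$\dot h=-\tfrac12(h^2+nH^2),\qquad|H|\leq h,\qquad|\dot H|\leq2h^2,\qquad\cE\leq\tfrac12h^2W .$$
Thus $h$ decreases, the construction of sec.~III.A extends to all later times, and $h=O(1/t)$. Moreover $W\to\infty$, and $h^3W^{3/2}$ does not increase. Hence
$$hE_j\leq CW^{-1/2}\to0,\qquad\int^\infty E_jh^2dt\leq C\int^\infty W^{-3/2}dW<\infty .$$
By (\ref{mass}), each mass tends to a finite positive limit $M_{j,\infty}$. In particular $\ddot W\geq c$, and $W\geq ct^2$ at late times.

Let $q_j=R|P_j|$ be the conserved comoving momenta. We insert the trace of (\ref{vir}) in the second equation (\ref{dil}) and integrate. Since $Q_j$ is bounded and $\Delta_j=O(1/t)$,
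\begin{equation}
nWH=\int_{t_0}^t\sum_j\frac{\mu_jq_j^2}{R^2E_j}\,dt+O(\log t).
\label{WH}
\end{equation}
It follows that $H\geq-Ct^{-2}\log t$. Therefore $R$ has a limit $R_\infty\in(0,\infty]$. The energies are then bounded, and $W\asymp t^2$.

If all the $q_j$ vanish, $|H|$ is integrable and $R_\infty$ is finite. If some $q_j\neq0$, a finite $R_\infty$ would give $H\geq c/t$, which is a contradiction. In both cases $\cE\to s=\sum_j\mu_jM_{j,\infty}$, and $W\simeq st^2/2$.

In the second case the integrand in (\ref{WH}) tends to zero, so $tH\to0$. Then $\frac d{dt}(t/R^2)\simeq R^{-2}$, and $t/R^2$ grows faster than $\log t$. The right hand side of (\ref{WH}) is thus asymptotic to $(t/R^2)\sum_j\mu_jq_j^2/M_{j,\infty}$. One more integration gives, for $t\to\infty$,
\begin{equation}
e^{\Psi}\simeq\frac2{s\,t^2},\qquad
R^2\simeq\begin{cases}R_\infty^2&\text{if all }q_j=0,\\[2mm]
\displaystyle\frac4{n\,s}\sum_j\frac{\mu_jq_j^2}{M_{j,\infty}}\;\log t&\text{otherwise.}\end{cases}
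\end{equation}

This is result (vi). The first line is the behaviour known for a source whose energy is assumed constant \cite{tv,ggmv}. Here it follows from the string equations, and the second line shows that any center of mass motion destroys it. The strings always contribute at leading order. The source-free laws $R\sim t^{\pm1/\sqrt{D-1}}$, listed for large times in the preprint \cite{vs}, are therefore not reached by such a gas.

\begin{thebibliography}{99}
\bibitem{tb} N. Turok and P. Bhattacharjee, Phys. Rev. {\bf D29}, 1557 (1984).
\bibitem{gsv} M. Gasperini, N. S\'anchez and G. Veneziano, Int. J. Mod. Phys. {\bf A6}, 3853 (1991); Nucl. Phys. {\bf B364}, 365 (1991).
\bibitem{ve} H. J. de Vega and I. L. Egusquiza, Phys. Rev. {\bf D49}, 763 (1994).
\bibitem{vs} H. J. de Vega and N. S\'anchez, hep-th/9406029; Phys. Rev. {\bf D50}, 7202 (1994).
\bibitem{rev} H. J. de Vega, hep-th/9505158; H. J. de Vega and N. S\'anchez, hep-th/9512074.
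\bibitem{ggmv} M. Gasperini, M. Giovannini, K. A. Meissner and G. Veneziano, hep-th/9502130.
\bibitem{vil} A. Vilenkin, Phys. Rev. Lett. {\bf 53}, 1016 (1984).
\bibitem{mar} C. J. A. P. Martins, hep-ph/0410326.
\bibitem{mul} O. M\"uller, math/0210352.
\bibitem{ren} A. D. Rendall, J. Math. Phys. {\bf 37}, 438 (1996), gr-qc/9505017.
\bibitem{nun} E. Nungesser, Class. Quantum Grav. {\bf 27}, 235025 (2010), arXiv:1007.0184.
\bibitem{book} A. Vilenkin and E. P. S. Shellard, {\it Cosmic Strings and Other Topological Defects} (Cambridge University Press, 1994).
\bibitem{hyp} A. Douglis, Comm. Pure Appl. Math. {\bf 5}, 119 (1952); P. Hartman and A. Wintner, Amer. J. Math. {\bf 74}, 834 (1952).
\bibitem{pa} S. R. Pinto and P. P. Avelino, arXiv:2603.13408.
\bibitem{gv} M. Gasperini and G. Veneziano, Phys. Lett. {\bf B277}, 256 (1992).
\bibitem{tv} A. A. Tseytlin and C. Vafa, Nucl. Phys. {\bf B372}, 443 (1992), hep-th/9109048.
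\end{thebibliography}

\begin{center}
{\bf Table I}

\medskip
{\bf LATE TIME EXPANSION OF ISOTROPIC STRING UNIVERSES}

\bigskip
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|l|l|l|}\hline
Gas at $t_0$ & $D=4$ & $D\geq5$\\ \hline
Finite moment (\ref{crit}), any shapes & $t^{2/3}$ & $t^{2/(D-1)}$\\ \hline
Self-similar rings (exact) & $t^\alpha,\ \frac23<\alpha<1$ & $t^\alpha,\ \frac2{D-1}<\alpha<\frac2{D-2}$\\ \hline
Tail $x^{-m}$, $1<m<\frac{D-1}{D-3}$ & $t\,(\log t)^{-\frac{m-1}{2(3-m)}}$ & $t^{\frac{3-m}{D-1-m}}$\\ \hline
Any gas of finite energy density & $o(t)$ & $o(t^{2/(D-2)})$\\ \hline
\end{tabular}
\end{center}

\noindent Table I. Growth of $R(t)$ in general relativity. The third row assumes (S) for $D=4$ and (U) for $D\geq5$.

\end{document}
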